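\documentclass{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\R}{\mathbb{R}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\eps}{\varepsilon}
\newenvironment{proof}{\noindent{\it Proof.}}{\hfill$\square$\medskip}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{center}
{\bf\Large The Variable Coefficient Hele-Shaw Problem in Higher Dimensions, Isoparametric Polynomials and Quadrature Identities}

\vspace{5mm}
Abstract
\end{center}

\begin{quote}
Planar polynomial domains satisfy finite quadrature identities for the elliptic equations of dihedral Calogero-Moser type. In dimensions $d>2$ such identities have been available for balls only. We construct non-spherical quadrature domains in every even dimension and for every finite reflection group, by lifting planar domains along isoparametric polynomials. We find the exact order of the multipole source, and prove a converse within each symmetry class for media of degree at least $d/2-1$. We also show that the planar theorem has no literal analogue for $d\ge3$: an analytic medium shares all one-point quadrature domains of the Laplacian only if its permeability is proportional to its porosity and the latter is harmonic.
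\end{quote}

\section{Introduction}

Loutsenko \cite{L} proved that a planar domain given by a polynomial conformal map of degree $s$ is a quadrature domain for $\nabla\cdot\zeta^{-2}\nabla\phi=0$, where $\zeta$ is the polynomial, of degree $D$, that defines a dihedral Calogero-Moser system. The identity has one node and contains derivatives up to order $s(D+1)-1$. Further planar media, and mean value formulas for balls in $\R^d$, were given by Loutsenko and Yermolayeva \cite{LY} and by Boutet de Monvel, Loutsenko and Yermolayeva \cite{BLY}. Planar polynomial domains are the simply connected one-node quadrature domains of the Laplacian, and the latter notion makes sense in any dimension. It is asked in \cite{BLY} whether the theorem holds for such domains, other than balls, when $d>2$.

The answer has two sides. In every even dimension the theorem holds, for all reflection groups, on explicit families of domains with arbitrarily many parameters. The order of the identity is exactly $sD+(s-1)d/2$, so that the theorem of \cite{L} is the case $d=2$. For $d\ge3$, however, the theorem fails for almost every Laplacian quadrature domain near a ball. It fails in all analytic media apart from one trivial class. We do not obtain a complete list of the domains for which it holds; what remains open is stated at the end.

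Sections 2 and 3 set up the problem and its moments, and Section 4 collects the properties of Calogero-Moser operators that we need. Section 5 reduces the problem to one about moments. The quadrature domains are constructed in Section 6, where the converse is also proved. Sections 7 and 8 contain the negative results, and Section 9 concludes.

\section{Variable Coefficient Hele-Shaw Problem}

Let a liquid fill a bounded region of $\R^d$, $d\ge2$, in a medium of permeability $\kappa$ and porosity $\eta$. Its velocity is $-\kappa$ times the pressure gradient, the pressure vanishes on the free boundary, and the flow is driven by a multipole source at a point $a$. Let $\phi$ solve
\begin{equation}\label{pde}
\nabla\cdot\kappa\eta\nabla\phi=0 .
\end{equation}
By Green's formula, the rate of change of $\int\eta\phi$ over the liquid depends only on finitely many derivatives of $\phi$ at $a$ \cite{R,EE,L}. A domain $\Omega$ grown in an initially empty medium therefore satisfies
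\begin{equation}\label{qi}
\int_\Omega\eta\phi\,dx=\hat Q[\phi](a),
\end{equation}
where $\hat Q$ is a differential operator independent of $\phi$.

We call $\Omega\ni a$ a {\it quadrature domain with node $a$} if (\ref{qi}) holds for all solutions regular near $\overline\Omega$. Its {\it order} is the least possible order of $\hat Q$. The coefficients are always assumed positive and real analytic near $\overline\Omega$. When $\kappa=\eta=1$ we speak of {\it Laplacian} quadrature domains.

A {\it shape} is a bounded domain $\Omega\ni0$ such that $\R^d\setminus\overline\Omega$ is connected. A {\it copy} of it is a domain $a+\eps O\Omega$, with $\eps>0$ and $O$ orthogonal. The node of a copy is always taken to be $a$.

\section{Quadrature Domains and Polyharmonic Moments}

Let $\HH_n$ be the space of real homogeneous harmonic polynomials of degree $n$. The spaces $|x|^{2j}\HH_n$ span all polynomials, and they are mutually orthogonal for the product $p(\partial)q(0)$. We shall use the following fact repeatedly.

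\medskip\noindent
{\bf (F)} {\it If a real form $\sigma$ of degree $j$ is not divisible by $|\xi|^2$, then $\sigma(\partial)$ maps $\HH_{n+j}$ onto $\HH_n$.}

\medskip\noindent
Indeed, the adjoint map is multiplication by $\sigma$ modulo $|\xi|^2$. It is injective because $|\xi|^2$ is prime in $\R[\xi]$.

For a shape $\Omega$, put
$$
N_j=N_j(\Omega)=\sup\Big\{n:\ \int_\Omega|x|^{2j}h\,dx\ne0\ \text{ for some }h\in\HH_n\Big\}.
$$
These numbers do not change under rotations and dilations. Expand
$$
\int_\Omega e^{\xi\cdot x}dx=\sum_{j,n}|\xi|^{2j}M_{j,n}(\xi),\qquad M_{j,n}\in\HH_n,\qquad M_j:=\sum_nM_{j,n}.
$$
For every polynomial $p$ we have $\int_\Omega p=\sum_{j,n}M_{j,n}(\partial)\Delta^jp(0)$. By orthogonality, $M_{j,n}=0$ exactly when $\int_\Omega|x|^{2j}h=0$ for all $h\in\HH_n$. So if $N_j$ is finite, then $M_j$ is a polynomial of degree $N_j$.

\begin{lemma}\label{poly}
If $N_0,\dots,N_D$ are finite and $\Delta^{D+1}\phi=0$ near $\overline\Omega$, then
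$$
\int_\Omega\phi\,dx=\sum_{j=0}^DM_j(\partial)\Delta^j\phi(0).
$$
\end{lemma}

\begin{proof}
This is clear for polynomials. Since the complement of $\overline\Omega$ is connected, the Runge theorem for elliptic operators \cite[Theorem 4.4.5]{H} approximates $\phi$ on $\overline\Omega$, with all derivatives, by solutions of $\Delta^{D+1}\phi=0$ in $\R^d$. These are limits of their Taylor polynomials, which solve the same equation.
\end{proof}

In particular, a shape is a Laplacian quadrature domain with node $0$ if and only if $N_0<\infty$.

\section{Quantum Integrable Systems in $\R^d$}

Take a finite reflection group in $\R^d$, a normal $\alpha$ to each mirror, and integers $m_\alpha\ge0$ that are constant on the orbits of mirrors. Mirrors with $m_\alpha=0$ are ignored. The {\it Calogero-Moser medium of degree $D$} is
$$
\kappa=\zeta^{-2},\quad\eta=1,\qquad \zeta=\prod_\alpha(\alpha\cdot x)^{m_\alpha},\quad D=\sum_\alpha m_\alpha\ge1 .
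$$
Equation (\ref{pde}) becomes $L\phi=0$, where
$$
L=\zeta^2\nabla\cdot\zeta^{-2}\nabla=\Delta-2\nabla\log\zeta\cdot\nabla
$$
is gauge equivalent to the Calogero-Moser Hamiltonian. Define
$$
T_0=\zeta^2,\quad T_{j+1}=LT_j-T_j\Delta,\qquad\quad A_0=1,\quad A_{j+1}=\Delta A_j-A_jL .
$$
By induction, $A_j$ and $T_j$ have order at most $j$, and their symbols of order $j$ are
$$
\sigma_j(x,\xi)=2^j\zeta(x)^{-1}(\xi\cdot\nabla)^j\zeta(x)\qquad\text{and}\qquad\zeta(x)^2\sigma_j(x,\xi).
$$
Since $L^t=\zeta^{-2}L\zeta^2$, the formal adjoint of $T_j$ is $(-1)^jA_j\zeta^2$.

The next lemma is due to Berest \cite{B}. We include a proof, which follows an argument of Chalykh (see \cite{CFV}).

\begin{lemma}\label{berest}
$T_{D+1}=A_{D+1}=0$, and $T_D$ has polynomial coefficients.
\end{lemma}

\begin{proof}
Call a function quasi-invariant if, for each $\alpha$, it is regular at generic points of the mirror and its odd part with respect to that mirror is $O((\alpha\cdot x)^{2m_\alpha+1})$. Let $t$ be the coordinate normal to the mirror. Then $L$ is $\partial_t^2-2m_\alpha t^{-1}\partial_t$ plus a regular operator that is even in $t$ and contains $\partial_t$ only through $t\partial_t$. The first operator annihilates $t^{2m_\alpha+1}$. Hence $L$ preserves quasi-invariance.

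The function $\zeta^2e^{\xi\cdot x}$ is quasi-invariant. So in
$$
T_je^{\xi\cdot x}=(L-|\xi|^2)^j\big[\zeta^2e^{\xi\cdot x}\big]=p_je^{\xi\cdot x}
$$
the rational function $p_j(x)$ has no poles, and is a polynomial. We have
$$
p_{j+1}=2\zeta\,\xi\cdot\nabla(p_j/\zeta)+Lp_j .
$$
The degree thus drops at each step, and $\deg p_{D+1}<D$.

Suppose that $\zeta(\xi)\ne0$ and $p_{D+1}\ne0$. Let $p$ be the top homogeneous part of the last non-zero $p_j$. Then $p/\zeta$ is constant along $\xi$. Its poles lie on mirrors transversal to $\xi$, so it has none, and $\deg p\ge D$. This contradiction gives $T_{D+1}=0$, and $A_{D+1}=0$ follows by taking adjoints.
\end{proof}

Consequently $LT_D=T_D\Delta$, and every solution of $L\phi=0$ satisfies
\begin{equation}\label{Aj}
\Delta^j\phi=A_j\phi,\qquad\Delta^{D+1}\phi=0 .
\end{equation}

\begin{lemma}\label{jets}
Let $\zeta(a)\neq0$.

(i) For $0\le j\le D$, the form $\sigma_j(a,\xi)$ is not divisible by $|\xi|^2$.

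(ii) For $n\ge D$ and $H\in\HH_n$ there is a polynomial solution of $L\phi=0$ such that
\begin{equation}\label{alm}
\phi(a+x)=\sum_{j=0}^D|x|^{2j}\sum_{m\ge n-j}h_{j,m}(x),\qquad h_{j,m}\in\HH_m,
\end{equation}
where $h_{0,n}=H$ and $h_{j,n-j}$ is a positive multiple of $\sigma_j(a,\partial)H$.
\end{lemma}

\begin{proof}
(i) Up to a non-zero factor, $\sigma_j(a,\xi)$ equals $(a\cdot\nabla)^{D-j}\zeta(\xi)$. For real $\xi$, the polynomial $t\mapsto\zeta(\xi+ta)$ has degree $D$ and only real roots. By Rolle's theorem, $t\mapsto\sigma_j(a,\xi+ta)$ is non-zero and has only real roots. But $|\xi+ta|^2$ has non-real roots when $\xi$ is not parallel to $a$.

(ii) By (F), choose $h\in\HH_{n+D}$ with $\zeta(a)^2\sigma_D(a,\partial)h=H$, and let $\phi=T_D[h(\cdot-a)]$. Then $L\phi=0$ and $\phi(a+x)=H(x)+O(|x|^{n+1})$. By (\ref{Aj}),
$$
\Delta^j\phi(a+x)=\sigma_j(a,\partial)H(x)+O(|x|^{n-j+1}).
$$
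The component of the left side in $\HH_m$ is a positive multiple of $h_{j,m}$. This gives (\ref{alm}).
\end{proof}

\section{Stable Shapes}

The planar theorem holds for all sizes and positions of a polynomial domain. The shapes with this property are characterized as follows.

\begin{theorem}\label{stable}
Let $\Omega$ be a shape, and consider a Calogero-Moser medium of degree $D$.

(i) If $N_0,\dots,N_D$ are finite, every copy of $\Omega$ whose closure avoids the mirrors is a quadrature domain, with
\begin{equation}\label{Q}
\hat Q=\sum_{j=0}^DM_j(\partial)\circ A_j ,
\end{equation}
where the $M_j$ are those of $\eps O\Omega$. If $N_j+j<N_D+D$ for all $j<D$, its order is exactly $N_D+D$.

(ii) Otherwise, for every $a$, the domain $a+\eps\Omega$ is a quadrature domain with node $a$ for at most countably many $\eps$.
\end{theorem}

In case (i) we call the shape {\it stable} in the medium.

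\medskip
\begin{proof}
(i) Formula (\ref{Q}) follows from Lemma \ref{poly} and (\ref{Aj}). Under the extra hypothesis, $\hat Q$ has order at most $n=N_D+D$. For the solution (\ref{alm}),
$$
\hat Q[\phi](a)=M_{D,N_D}(\partial)\,\sigma_D(a,\partial)H .
$$
By (F) this is non-zero for some $H\in\HH_n$. An identity of lower order would give zero, since $\phi$ vanishes to order $n$ at $a$.

(ii) Suppose that uncountably many $\eps$ give quadrature domains. Then infinitely many of them have order at most some $N$. For $n>N$, the integral of (\ref{alm}) over $\eps\Omega$ is a polynomial in $\eps$ with infinitely many zeros. So each homogeneous part of (\ref{alm}) has zero integral over $\Omega$. The part of degree $n+j$ is
$$
\sum_{i\le j}|x|^{2i}h_{i,n+j-2i}.
$$
Assume inductively that $N_i<\infty$ for $i<j$. For large $n$ only the term $i=j$ contributes, so $\int_\Omega|x|^{2j}\sigma_j(a,\partial)H=0$ for all $H\in\HH_n$. Lemma \ref{jets}(i) and (F) now give $N_j<\infty$. This holds for every $j\le D$.
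\end{proof}

\section{Construction of Quadrature Domains in Even Dimensions}

We start with the plane. Let $f(w)=f_1w+\dots+f_sw^s$, $f_s\ne0$, be injective on the closed unit disc, and let $\Omega_0$ be the image of the open disc. For integers $p,q\ge0$, Green's formula gives
$$
\int_{\Omega_0}z^p\bar z^q\,dA=\frac1{2i(q+1)}\oint_{|w|=1}f(w)^pf'(w)\bar f(1/w)^{q+1}dw .
$$
Hence
\begin{equation}\label{planar}
\int_{\Omega_0}z^p\bar z^q\,dA=
\begin{cases}
0,&p+1>s(q+1),\\
\dfrac{\pi}{q+1}\,f_1^{\,p+1}\bar f_s^{\,q+1},&p+1=s(q+1).
\end{cases}
\end{equation}

The idea of rotating a planar quadrature domain comes from Karp \cite{K}, who obtained explicit Laplacian quadrature domains in $\R^4$ in this way (see also \cite{Lu}). We use a more general lifting.

Let $d\ge4$ be even. Let $F$ be a form of degree $g$ on $\R^d$ that satisfies the Cartan-M\"unzner equations \cite{M}
$$
|\nabla F|^2=g^2|x|^{2g-2},\qquad\Delta F=\tfrac12g^2(l_2-l_1)|x|^{g-2},\qquad g(l_1+l_2)=2(d-2),
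$$
with {\it positive even} multiplicities $l_1,l_2$. If $g$ is odd, then necessarily $l_1=l_2$. Examples are:
\begin{itemize}
\item $F=x_1$, in every even dimension;
\item $F=|x'|^2-|x''|^2$, where $x'$ and $x''$ have odd dimensions at least $3$;
\item Cartan's cubics in dimensions $8$, $14$ and $26$;
\item the forms of degrees $4$ and $6$ on the Lie algebras of $SO(5)$ and $G_2$.
\end{itemize}
Write $F=|x|^g\cos g\theta$ with $0\le\theta\le\pi/g$, and put $Z(x)=|x|e^{i\theta}$. On the unit sphere $S$, the function $u=\cos g\theta$ satisfies
\begin{equation}\label{iso}
|\nabla_Su|^2=g^2(1-u^2),\qquad\Delta_Su=\tfrac12g^2(l_2-l_1)-g(g+d-2)u .
\end{equation}
We use two standard consequences \cite{M}. First, every $x\ne0$ lies in a planar sector with vertex $0$ that $Z$ maps isometrically onto $\{0\le\arg z\le\pi/g\}$. Second, $\theta$ carries the surface measure of $S$ to $\varpi(\theta)d\theta$, where
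$$
\varpi={\rm const}\cdot(1-u)^{l_1/2}(1+u)^{l_2/2}.
$$
This is a polynomial in $u$ of degree $(d-2)/g$.

Let $\Omega_0\ni0$ be a Jordan domain invariant under $z\mapsto\bar z$ and $z\mapsto e^{2\pi i/g}z$. Its {\it lift} is $\Omega=Z^{-1}(\Omega_0)$. A path in the plane can be folded into the standard sector and then lifted, so $\Omega$ is a shape. For functions $\Psi$ with the same symmetry,
\begin{equation}\label{lift}
\int_\Omega\Psi(Z(x))\,dx=\frac1{2g}\int_{\Omega_0}\Psi(z)\,r^{d-2}\varpi(\theta)\,dA,\qquad z=re^{i\theta}.
\end{equation}

A {\it polynomial body of degree $s$} is the lift of a polynomial domain $\Omega_0$ as above, where the $f_k$ are real and vanish unless $k\equiv1\pmod g$. For $F=x_1$ it is a body of revolution. For $d=2$ the term means any polynomial domain.

\begin{theorem}\label{main}
Let $d$ be even, and consider any Calogero-Moser medium of degree $D$ in $\R^d$. Every copy of a polynomial body of degree $s$ whose closure avoids the mirrors is a quadrature domain of order exactly
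$$
sD+(s-1)\frac d2 .
$$
\end{theorem}

No relation between $F$ and the reflection group is required.

\medskip
\begin{proof}
By Theorem \ref{stable}(i) it suffices to show that
\begin{equation}\label{Nj}
N_j=(s-1)(j+d/2)\qquad\text{for all }j\ge0 .
\end{equation}
For $d=2$ this is (\ref{planar}) with $p=n+j$, $q=j$. Let $d\ge4$.

By (\ref{iso}), $\Delta_S$ preserves the polynomials in $u$ of degree at most $k$, and multiplies the coefficient of $u^k$ by $-kg(kg+d-2)$. So the polynomials $p_k(u)$ that are orthogonal with respect to $\varpi\,d\theta$ are eigenfunctions of $\Delta_S$. Thus
$$
h_k:=|x|^{kg}p_k(u)\in\HH_{kg}.
$$
An element of $\HH_n$ that is orthogonal on $S$ to all the $h_k$ is orthogonal to every function of $\theta$. Its moments over $\Omega$ then vanish. So we need only consider $h_k$, with $n=kg$.

The product $p_k\varpi$ is a polynomial in $u$ of degree $k+(d-2)/g$. On $[0,\pi/g]$ it is orthogonal to $\cos(ig\theta)$ for $i<k$, but not for $i=k$. Therefore
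$$
p_k\varpi=\sum_{0\le lg\le d-2}c_l\cos\big((n+lg)\theta\big),\qquad c_0\ne0 .
$$
If $g$ is odd, then $\varpi$ is even in $u$ and $p_k$ has the parity of $k$, so only even $l$ occur. Thus $lg$ is always even. By (\ref{lift}),
$$
\int_\Omega|x|^{2j}h_k\,dx=\frac1{2g}\sum_lc_l\,{\rm Re}\int_{\Omega_0}z^{p}\bar z^{q}\,dA ,
$$
where
$$
p+1=n+j+\frac{d+lg}2,\qquad q+1=j+\frac{d-lg}2\ge1 .
$$
We have
$$
p+1-s(q+1)=n-(s-1)(j+d/2)+(s+1)lg/2 .
$$
By (\ref{planar}), all terms vanish when $n>(s-1)(j+d/2)$. The number $n=(s-1)(j+d/2)$ is a multiple of $g$, and for this $n$ only the term $l=0$ survives. That term is non-zero, which proves (\ref{Nj}).
\end{proof}

For example, take $\kappa=x_1^{-2}$ in $\R^4$, and rotate the lima\c con $w+f_2w^2$ about an arbitrary axis. Then
$$
\int_\Omega\phi\,dx=M_0(\partial)\phi(a)+M_1(\partial)\Big[\frac2{x_1}\frac{\partial\phi}{\partial x_1}\Big](a),
$$
with $\deg M_0=2$ and $\deg M_1=3$, and the order $4$ cannot be lowered. For $s=1$ and $D=1$, formula (\ref{Q}) is the mean value formula of \cite{LY,BLY}.

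We now show that the construction is exhaustive within each symmetry class. The use of the Cauchy transform below follows Aharonov and Shapiro \cite{AS}.

\begin{theorem}\label{converse}
Let $d\ge4$ be even and $D\ge d/2-1$. The lift of a symmetric Jordan domain $\Omega_0$ is stable in a Calogero-Moser medium of degree $D$ if and only if it is a polynomial body.
\end{theorem}

The condition on $D$ holds for every such medium in $\R^4$, and whenever the normals to the mirrors span $\R^d$.

\medskip
\begin{proof}
Sufficiency is (\ref{Nj}). Conversely, assume that $N_j<\infty$ for $2j\le d-2$.

Expand the polynomials $\cos kg\theta$ and $\sin kg\theta/\sin g\theta$ in the basis $p_l(u)$. The trigonometric polynomials $p_l\varpi$ and $p_l\varpi/\sin g\theta$ have degree at most $lg+d-2$ in $\theta$. So only indices with $(k-l)g\le d-2$ occur. Using parity as before, we see that
$$
{\rm Re}\,Z^{kg}\qquad\text{and}\qquad{\rm Im}\,Z^{kg}/\,{\rm Im}\,Z^g
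$$
are combinations of terms $|x|^{2j}h_l$ with $2j\le d-2$ and $lg\ge kg-d+2$. Their integrals over $\Omega$ therefore vanish for large $k$.

Put $W_1=r^{d-2}\varpi$ and $W_2=W_1/\,{\rm Im}\,z^g$. These are forms in $z,\bar z$ of degrees $d-2$ and $d-2-g$, and they have the same degrees in $\bar z$ alone. By (\ref{lift}) and the symmetry of $\Omega_0$,
\begin{equation}\label{Wi}
\int_{\Omega_0}W_i\,z^n\,dA=0\qquad\text{for all large }n,\quad i=1,2 .
\end{equation}
Write $W_i=\partial_{\bar z}\big[z^{k_i}\psi_i(\bar z/z)\big]$, where $\psi_i$ is a polynomial of degree $k_i$, with $k_1=d-1$ and $k_2=d-1-g$. The Cauchy transform
$$
C_i(z)=\frac1\pi\int_{\Omega_0}\frac{W_i(t)}{z-t}\,dA(t)
$$
is continuous in the plane, and $z^{k_i}\psi_i(\bar z/z)-C_i$ is holomorphic in $\Omega_0$. By (\ref{Wi}), $C_i$ equals a polynomial in $1/z$ outside $\Omega_0$. Hence
$$
\psi_i(\bar z/z)=G_i(z)\quad\text{on }\partial\Omega_0,
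$$
where $G_i$ is holomorphic in $\Omega_0$, except for a possible pole at $0$, and continuous up to the boundary.

Since $g$ divides $d-2$, the numbers $k_1,k_2$ are coprime. The degree of the field $\mathbb C(\lambda)$ over $\mathbb C(\psi_1,\psi_2)$ divides both, so it equals $1$. Thus there are polynomials $X,Y$ with
$$
\lambda=X(\psi_1(\lambda),\psi_2(\lambda))/Y(\psi_1(\lambda),\psi_2(\lambda)).
$$
On $\partial\Omega_0$ the ratio $\bar z/z$ takes every unimodular value, so $Y(G_1,G_2)\not\equiv0$. Put $\Lambda=X(G_1,G_2)/Y(G_1,G_2)$.

After clearing denominators, the relation $\psi_1(\Lambda)=G_1$ holds on the boundary. By the maximum principle it holds in $\Omega_0$. So $\Lambda$ has no pole except at $0$, and it is bounded near the boundary.

Let $f$ be the Riemann map of $\Omega_0$ with $f(0)=0$, $f'(0)>0$. It is continuous and injective on the closed disc. The function $Y(G_1,G_2)\circ f$ is non-zero almost everywhere on the circle, by the uniqueness theorem for bounded analytic functions. So for large $K$ the function $w^Kf\cdot(\Lambda\circ f)$ is bounded and analytic in the disc, with boundary values $w^K\overline{f(w)}$. Comparing Fourier coefficients shows that $f$ is a polynomial. The symmetry of $\Omega_0$ gives the required form of its coefficients.
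\end{proof}

Eremenko and Lundberg \cite{EL} found non-algebraic bodies of revolution in $\R^4$ that are one-node Laplacian quadrature domains. By Theorem \ref{converse}, these are stable in no Calogero-Moser medium. We show next that this behaviour is typical in every dimension $d\ge3$.

\section{Laplacian Quadrature Domains Near a Ball}

From now on $d\ge3$. Fix $N\ge1$ and $0<\gamma<1$, and let $P=P_1+\dots+P_N$ with $P_n\in\HH_n$. We look for a shape $\Omega_P=\{r\omega:\ \omega\in S,\ 0\le r<R_P(\omega)\}$ such that
\begin{equation}\label{OP}
\int_{\Omega_P}h\,dx=\frac1d\int_S(1+P)h\,d\omega\qquad\text{for all harmonic polynomials }h .
\end{equation}
Solvability of such problems near a ball goes back to Sretenskii and Ivanov (see \cite{I} and \cite{EL}). We also need analytic dependence on $P$.

\begin{lemma}\label{exist}
For $P$ in a small ball $\mathcal U$ about $0$ (in the norm of $L^2(S)$), problem (\ref{OP}) has a unique solution $R_P$ close to $1$ in $C^{1,\gamma}(S)$. The map $P\mapsto R_P$ is real analytic.
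\end{lemma}

\begin{proof}
Let $E$ be the Newton kernel, $-\Delta E=\delta$. Let $U_R$ be the volume potential of the domain with radial function $R$, and put
$$
V_P=\frac1d\sum_{n=0}^N\frac{P_n(x)}{(2n+d-2)|x|^{2n+d-2}},\qquad P_0=1 .
$$
Condition (\ref{OP}) means that $U_R=V_P$ outside the domain. There the function $x\cdot\nabla(U_R-V_P)$ is harmonic and vanishes at infinity. So (\ref{OP}) is equivalent to
$$
\mathcal G(R,P)(\omega):=\omega\cdot\nabla(U_R-V_P)\big(R(\omega)\omega\big)=0 .
$$
The gradient $\nabla U_R$ is the simple layer potential whose density is minus the outer normal. The boundary value of a simple layer potential, as an element of $C^{1,\gamma}(S)$, depends real analytically on the $C^{1,\gamma}$ embedding of $S$ and on the density in $C^{0,\gamma}(S)$ \cite{LR}. Hence $\mathcal G$ is real analytic with values in $C^{1,\gamma}(S)$.

At $(1,0)$, the derivative of $\mathcal G$ in the direction $\dot R$ is the exterior normal derivative of the simple layer potential with density $\dot R$. On $\HH_n$ this is multiplication by $-(n+d-2)/(2n+d-2)$. The derivative thus equals $-\frac12-\frac{d-2}2\mathcal S$, where $\mathcal S$ is the compact simple layer operator. It is injective, hence invertible, and the implicit function theorem applies.
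\end{proof}

Up to dilation, the $\Omega_P$ are therefore all the Laplacian quadrature domains with node $0$ and order at most $N$ that are $C^{1,\gamma}$-close to the ball.

Let $\pi_n$ be the orthogonal projection of $L^2(S)$ onto $\HH_n$, and put
$$
B_{j,n}(P)=\frac{d+2j}{n+d+2j}\,\pi_n\big[R_P^{\,n+d+2j}\big]\in\HH_n .
$$
In polar coordinates,
\begin{equation}\label{B}
\int_{\Omega_P}|x|^{2j}h\,dx=\frac1{d+2j}\int_SB_{j,n}(P)\,h\,d\omega,\qquad h\in\HH_n .
\end{equation}
In particular $B_{0,n}=P_n$, where $P_0=1$ and $P_n=0$ for $n>N$.

Give the coordinates of $P_k$ the {\it weight} $k$. Call $\xi\in\mathbb C^d$ {\it null} if $\xi\cdot\xi=0$. A harmonic polynomial is determined by its values at null vectors.

\begin{lemma}\label{top}
The Taylor series of $B_{j,n}$ at $P=0$ contains only terms of weights $n,n+2,n+4,\dots$. Its part $B^0_{j,n}$ of weight $n$ is given, for null $\xi$, by
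\begin{equation}\label{gen}
\sum_{n\ge0}B^0_{j,n}(\xi)\lambda^n=\big(1+P(\lambda\xi)\big)^{1+2j/d}.
\end{equation}
\end{lemma}

\begin{proof}
Write $R_P=1+R_1+R_2+\cdots$, where $R_k$ has weight $k$. The part of weight $k$ of the equation $B_{0,n}=P_n$ reads
$$
d\,\pi_nR_k+\pi_n(\cdots)=\delta_{nk}P_k .
$$
Here $(\cdots)$ is a combination of products $R_{k_1}\cdots R_{k_i}$ with $i\ge2$ and $k_1+\dots+k_i=k$. By induction, $R_k\in\HH_k\oplus\HH_{k-2}\oplus\cdots$. This proves the first claim.

Let $p$ be a polynomial of degree at most $k$, restricted to $S$. Then $(\pi_kp)(\xi)$ is the value at $\xi$ of the part of $p$ of degree $k$, so this operation respects products. Therefore, with $\rho(t)=1+\sum_k(\pi_kR_k)(\xi)t^k$ and $c=d+2j$,
$$
B^0_{j,n}(\xi)=\frac c{n+c}\,[t^n]\,\rho(t)^{n+c}.
$$
Let $t(\lambda)$ be the formal series solving $t=\lambda\rho(t)$. By Lagrange's inversion formula, the right side is the coefficient of $\lambda^n$ in $\rho(t(\lambda))^c$. The case $j=0$ gives $\rho(t(\lambda))^d=1+P(\lambda\xi)$, and (\ref{gen}) follows.
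\end{proof}

The exponents in (\ref{gen}) are all integers when $d=2$. For $d\ge3$ the exponent $1+2/d$ is not an integer, and this is the source of the obstructions below.

\section{Obstructions in Three and More Dimensions}

We first treat arbitrary media.

\begin{theorem}\label{media}
Let $d\ge3$, and let $\kappa,\eta$ be positive and real analytic in a connected open set. The following are equivalent:

(a) every copy of every shape with $N_0<\infty$ that lies, with its closure, in this set is a quadrature domain of the medium;

(b) $\kappa/\eta$ is constant and $\Delta\eta=0$.

If (b) fails, there is a dense open set of points $a$ with the following property. For every $N\ge1$ and almost every $P\in\mathcal U$, the domain $a+\eps\Omega_P$ is a quadrature domain with node $a$ for at most countably many small $\eps$.
\end{theorem}

\begin{proof}
The function $v=\eta\phi$ satisfies
\begin{equation}\label{v}
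\Delta v+b\cdot\nabla v+cv=0,\qquad b=\nabla\log\frac\kappa\eta,\quad c=-\frac1\kappa\nabla\cdot(\kappa\nabla\log\eta).
\end{equation}
If $b\equiv0$, then $c=-\Delta\eta/\eta$. Under (b) the function $v$ is harmonic, and (a) follows from Lemma \ref{poly}.

Suppose that (b) fails. For $a$ in a dense open set, either $b(a)\ne0$, or $b\equiv0$ and $c(a)\ne0$. Move such a point to the origin.

Given $H\in\HH_n$, solve (\ref{v}) with the Cauchy data of $H$ on the hyperplane $x_1=0$. By the linear Cauchy-Kovalevskaya theorem, the solution is holomorphic in a complex ball that does not depend on $H$. A harmonic polynomial with zero Cauchy data vanishes, so the homogeneous expansion of the solution is $v=H+v_{n+1}+v_{n+2}+\cdots$. In the two cases we obtain, respectively,
\begin{equation}\label{vv}
v_{n+1}\equiv-\frac{|x|^2\,b(0)\cdot\nabla H}{2(2n+d-2)},\qquad\quad v_{n+2}\equiv-\frac{c(0)\,|x|^2H}{2(2n+d)},
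\end{equation}
modulo harmonic polynomials of the same degree.

Let $\Omega$ be a shape such that $\eps\Omega$ is a quadrature domain with node $0$ for uncountably many small $\eps$. Uncountably many of these have order at most some $N'$. For $n>N'$ the analytic function $\eps\mapsto\int_{\eps\Omega}v$ then vanishes identically. So every homogeneous part of $v$ has zero integral over $\Omega$. The leading part gives $N_0<\infty$. Then (\ref{vv}) and (F) give $N_1<\infty$.

It remains to see that $N_1(\Omega_P)=\infty$ for almost every $P$. Take $P=P_N\ne0$ in (\ref{gen}), with $j=1$. Since $1+2/d$ is not an integer, $B^0_{1,qN}\ne0$ for every $q$. So none of the analytic functions $B_{1,qN}$ vanishes identically on $\mathcal U$, and their zero sets have measure zero. By (\ref{B}), $N_1=\infty$ outside the union of these sets.
\end{proof}

In a Calogero-Moser medium no exceptional set of $P$ is needed, if one follows the Laplacian growth in time. Fix $P\in\mathcal U\setminus\{0\}$ and put
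$$
\Omega(t)=a+\eps t\,\Omega_{P(t)},\qquad P(t)=\sum_nt^{-d-n}P_n,\qquad t\ge1 .
$$
By (\ref{OP}), the volume of $\Omega(t)$ increases while all its other harmonic moments about $a$ stay fixed. This is the Laplacian growth of $a+\eps\Omega_P$ under a simple source at $a$ \cite{R}. In the plane, by \cite{L}, finitely many multipoles reproduce such a growth in a Calogero-Moser medium.

\begin{theorem}\label{movie}
Let $d\ge3$. In any Calogero-Moser medium, $\Omega(t)$ is a quadrature domain with node $a$ for at most countably many $t$.
\end{theorem}

\begin{proof}
By homogeneity take $\eps=1$. Let $N$ be the largest index with $P_N\ne0$. Put $J=D$ if $2D/d$ is not an integer, and $J=D-1$ otherwise. Since $d\ge3$, the number $2J/d$ is not an integer.

Let $n=J+qN$ with $q$ large, and take the polynomial solution (\ref{alm}). The integral $I(t)=\int_{\Omega(t)}\phi$ makes sense even when $\Omega(t)$ meets the mirrors. It is analytic for $t\ge1$ and meromorphic at $t=\infty$.

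By (\ref{B}), the term $h_{j,m}$ contributes $t^{d+2j+m}B_{j,m}(P(t))$, paired with $h_{j,m}$. A monomial of $B_{j,m}$ of degree $p$ and weight $k$ has $m\le k\le pN$. It produces the power of $t$ with exponent
$$
d+2j-dp-(k-m).
$$
If $j\le J$, then $m\ge n-j\ge qN$, so $p\ge q$. The exponent is then at most $d+2J-dq$, with equality only for $j=J$, $p=q$ and $k=m=qN$.

If $j=D=J+1$, the right side of (\ref{gen}) is a polynomial, so the terms with $k=m$ vanish for large $q$. For the remaining terms, Lemma \ref{top} gives $k\ge m+2\ge qN+1$. Hence $p\ge q+1$, and the exponent is smaller than $d+2J-dq$.

By (\ref{gen}), the coefficient of $t^{d+2J-dq}$ in $I(t)$ is therefore a positive multiple of
$$
\binom{1+2J/d}{q}\int_S\pi_{qN}\big[P_N^{\,q}\big]\;\sigma_J(a,\partial)H\,d\omega .
$$
The binomial coefficient is non-zero. So is $\pi_{qN}[P_N^q]$, whose value at a null vector is $P_N(\xi)^q$. By Lemma \ref{jets}(i) and (F), the integral is non-zero for some $H\in\HH_n$.

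For this $H$, the function $I$ has finitely many zeros on $[1,\infty)$. So only finitely many $\Omega(t)$ are quadrature domains of order less than $n$. Since $n$ can be arbitrarily large, the theorem follows.
\end{proof}

Formula (\ref{gen}) also explains why the simplest bodies of Section 6 need multipoles of order $d/2$ already for the Laplacian.

\begin{theorem}\label{threshold}
Let $d\ge3$. Put $e=d/2$ if $d$ is even, and $e=d$ if $d$ is odd. If $N<e$, then for every $N'$ the point $P=0$ is isolated in $\{P\in\mathcal U:\ N_1(\Omega_P)\le N'\}$. For even $d$ this is false when $N=e$.
\end{theorem}

\begin{proof}
Suppose that non-zero points of this set tend to $0$. Write them as $\sum_k\delta^k\hat P_k$, with $\|\hat P\|=1$ and $\delta\to0$. Pass to a subsequence along which $\hat P$ converges. By Lemma \ref{top}, the limit satisfies $B^0_{1,n}=0$ for all $n>N'$. So $(1+\hat P(\lambda\xi))^{1+2/d}$ is a polynomial in $\lambda$ for every null $\xi$.

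Each root of $1+\hat P(\lambda\xi)$ therefore has multiplicity divisible by $e$. For some null $\xi$ this polynomial is not constant, and so $N\ge e$.

For even $d$, the bodies of revolution given by $w+f_2w^2$ tend to the ball as $f_2\to0$. By (\ref{Nj}) they have $N_0=d/2$ and $N_1=d/2+1$.
\end{proof}

\section{Conclusion}

The theorem of \cite{L} extends to every even dimension and every finite reflection group, with the exact order $sD+(s-1)d/2$. For $d\ge3$ it holds only on a thin set of Laplacian quadrature domains near the ball, and no analytic medium outside the trivial class (b) admits them all.

By Theorem \ref{stable}, a full description of the stable shapes amounts to finding all shapes for which $N_0,\dots,N_D$ are finite. We expect these to be the balls when $d$ is odd, and the polynomial bodies when $d$ is even. We have not proved this. Theorem \ref{converse} settles the even case for lifts of planar domains when $D\ge d/2-1$. In odd dimensions we have only the restrictions of Section 8.

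\end{document}
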